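\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\title[Universal H\"older exponents with trapping]{Universal H\"older exponents in inverse problems for the Schr\"odinger and wave equations with trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the recovery of a potential from the Dirichlet-to-Neumann map on a manifold with strictly convex boundary, no conjugate points and hyperbolic trapped set. For the wave equation and Lipschitz potentials we prove H\"older stability with exponent $2/5$, from measurements in finite time, and we show that this exponent is optimal. For the Schr\"odinger equation we obtain the exponent $2/7$. For smooth potentials in the wave equation, we also prove H\"older stability on every non-trapping manifold with strictly convex boundary, with no condition on conjugate points.
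\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact connected Riemannian manifold with boundary, of dimension $d\geq 2$, and let $\Delta\geq 0$ be its Laplacian. For a bounded potential $q$ we consider on $(0,T)\times M$ the two problems
\begin{align*}
(i\pl_t-\Delta+q)u&=0, & u|_{t=0}&=0, & u|_{(0,T)\times\pl M}&=\phi,\\
(\pl_t^2+\Delta+q)u&=0, & u|_{t=0}=\pl_tu|_{t=0}&=0, & u|_{(0,T)\times\pl M}&=\phi.
\end{align*}
The Dirichlet-to-Neumann (DN) maps $\Lambda^S_q$ and $\Lambda^W_q$ send $\phi$ to the normal derivative of $u$. We write $\|\cdot\|_T$ for the operator norm from $H^1$ to $L^2$ on $(0,T)\times\pl M$, for data vanishing at $t=0$. The question is how well the DN map controls $q$.

Uniqueness for the wave equation holds in any geometry, by the boundary control method of Belishev and Kurylev \cite{BK,KKL}. The stability estimates obtained by this method without geometric assumptions are doubly logarithmic \cite{BILL,FO1}, and exponential instability occurs for some partial data problems \cite{BLOS}. H\"older estimates were proved by Sun \cite{Sun} in the Euclidean case, with exponent close to $1$ for very regular potentials by Bao and Yun \cite{BY}. For simple metrics they are due to Stefanov and Uhlmann \cite{SU} and to Bellassoued and Dos Santos Ferreira \cite{BD1,BD2}. Bao and Zhang \cite{BZ} allow certain caustics in the recovery of a sound speed. Filippas and Oksanen \cite{FO2} prove Lipschitz stability for a related, formally determined problem under a null-cone foliation assumption.

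Arnaiz and Guillarmou \cite{AG} obtained H\"older estimates in the presence of trapping. The trapped set $K\subset SM$ consists of the unit vectors whose geodesic stays in $M$ for all times. It is hyperbolic if $T_K(SM)$ is the continuous invariant sum of the flow direction and of two bundles that the flow contracts exponentially, one in the future and one in the past. Their assumption is
\begin{equation}\tag{H}
\pl M\text{ is strictly convex, there are no conjugate points, and }K\text{ is hyperbolic.}
\end{equation}
It holds for simple manifolds, and for negatively curved manifolds with strictly convex boundary. For potentials bounded in $W^{1,\infty}(M)$ and equal on $\pl M$, they prove H\"older stability in $L^2(M)$. Their exponent depends on the entropy, the escape rate and the expansion rate of the flow. For the wave equation they use measurements for all $t>0$, with a weight $e^{-\nu t}$, and the exponent depends on $\nu$ as well.

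We keep the assumption (H), and show that the exponent can be taken independent of the geometry. The potentials may be complex, and they need not agree on $\pl M$.

\subsection{The case of the Schr\"odinger equation}

\begin{teor}\label{t:S}
Assume \textup{(H)} and let $T,N_0,s>0$. There is $C>0$ such that, if $\|q_j\|_{L^\infty}\leq N_0$ and $q_1-q_2\in H^s(M)$, then
\[
\|q_1-q_2\|_{L^2(M)}\leq C\|q_1-q_2\|_{H^s(M)}^{1-\beta}\|\Lambda^S_{q_1}-\Lambda^S_{q_2}\|_T^{\beta},\qquad \beta=\frac{2s}{2s+5}.
\]
\end{teor}

Thus \cite[Theorem 1]{AG} holds with $\beta=2/7$. For simple manifolds, the exponent in \cite{BD1} is $1/8$. We do not know whether $2/7$ is optimal.

\subsection{The case of the wave equation}

\begin{teor}\label{t:W}
Assume \textup{(H)} and let $N_0>0$. There is $T_0=T_0(M,g,N_0)<\infty$, and for $T\geq T_0$ and $s>0$ there is $C>0$, such that, if $\|q_j\|_{L^\infty}\leq N_0$ and $q_1-q_2\in H^s(M)$, then
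\[
\|q_1-q_2\|_{L^2(M)}\leq C\|q_1-q_2\|_{H^s(M)}^{1-\beta}\|\Lambda^W_{q_1}-\Lambda^W_{q_2}\|_T^{\beta},\qquad \beta=\frac{2s}{2s+3}.
\]
\end{teor}

So a finite time suffices, although some geodesics have infinite length. By causality, the weighted norm of \cite{AG} controls $\|\cdot\|_T$. Hence \cite[Theorem 3]{AG} holds with $\beta=2/5$. This exponent cannot be improved on any manifold.

\begin{teor}\label{t:opt}
Let $(M,g)$ be any compact manifold with boundary, let $T>0$ and $s\geq 1/2$. For large $\lambda$ there are real $q_\lambda\in C_c^\infty(M^\circ)$ such that
\[
\|q_\lambda\|_{W^{k,\infty}}\leq C_k\lambda^{k-s}\ \ (k\geq 0),\qquad \|q_\lambda\|_{L^2}\geq c\lambda^{-s},\qquad
\|\Lambda^W_{q_\lambda}-\Lambda^W_0\|_T\leq C\lambda^{-s-\frac32}\sqrt{\log\lambda}.
\]
The last bound also holds in the weighted norm of \cite{AG} for large $\nu$. In particular, Theorem \ref{t:W} fails for every $\beta>2s/(2s+3)$, and $2/5$ is the best exponent on bounded sets of $W^{1,\infty}(M)$.
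\end{teor}

To our knowledge, the optimal exponent was not known even for the Euclidean ball. When there is no trapping, we can also drop the assumption on conjugate points.

\begin{teor}\label{t:NT}
Assume that $\pl M$ is strictly convex and $K=\emptyset$. There are $\sigma,T_0>0$ depending only on $(M,g)$ with the following property. For $T\geq T_0$ and each bounded set $\mc Q\subset C^\infty(M;\R)$ there is $C>0$ such that
\[
\|\mathbf 1_M(q_1-q_2)\|_{H^{-\sigma}}\leq C\|\Lambda^W_{q_1}-\Lambda^W_{q_2}\|_T,\qquad q_1,q_2\in\mc Q,
\]
the first norm being taken on a closed manifold containing $M$. Consequently H\"older stability in $L^2(M)$ holds on $\mc Q$ with every exponent $\beta<1$.
\end{teor}

The closest result to Theorem \ref{t:NT} that we know is the recent work of Wang \cite{W}. It gives an estimate of the same type for non-trapping sound speeds in $\R^3$ and far-field data. Second meetings of rays, and an ordering condition, also play a role there.

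\subsection{Method of proof}
The reduction to the X-ray transform used in \cite{AG} detects a covector $\zeta$ through the geodesics orthogonal to it, and these may all be trapped. We detect $\zeta$ instead through the scattering of a ray with momentum $\xi$ into a ray with momentum $\xi+\zeta$. This is the mechanism of linearized seismic imaging \cite{Be,KSV,St}. Its known difficulty is that the two rays may meet again, so that two scattering events are confused. In \cite{KSV} this is excluded by the traveltime injectivity condition. We make no such assumption. We compare the two events by computing Hilbert--Schmidt norms, which also gives the sharp power of the frequency.

Scattering by an angle $\eps$ has strength $\eps^{-1}$. Under (H) we prove that most pairs of rays with a small angle $\eps$ leave $M$ in time $O(|\log\eps|)$, and meet again only at angles larger than $\eps^b$, with $b<1$. The second meetings can then be absorbed. The proof approximates the flow by polynomials, in the spirit of Yomdin \cite{Y}. Guillarmou's injectivity theorem for the X-ray transform \cite{G} is used only for low frequencies.

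For Theorem \ref{t:NT} we use backscattering, where a second meeting always involves a strictly lower frequency. We conclude by a linearized boundary control argument; see \cite{OYY} for an earlier linearization of that method.

\medskip
\noindent\textbf{Notations:} The constants $C,c>0$ may change from line to line. We identify vectors and covectors by $g$, and write $\|\cdot\|$ for the $L^2$ norm. We use the semiclassical calculus as presented in \cite{Z}. We set $m=1$ for the wave equation and $m=2$ for the Schr\"odinger equation. The Hamiltonian flow of $p(x,\xi)=|\xi|^m/m$ is $\varphi_t$; on $SM$ it is the geodesic flow.

\section{Geometric setting and collisions of geodesics}

Assume that $\pl M$ is strictly convex. Prolong the metric as $d\varrho^2+g_\varrho$ on $[0,\infty)\times\pl M$, with $\pl_\varrho g_\varrho>0$. A geodesic leaving $M$ then never returns. Let $M_e$ be the union of $M$ and a thin collar. If $M$ satisfies (H), so do $M_e$ and a slightly larger extension \cite[Lemma 2.3]{G}. Given $\ell\geq1$, we cut at a large value of $\varrho$ and close up. This gives a closed manifold $X\supset M_e$ in which a geodesic leaving $M$ does not return within length $20\ell$.

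\subsection{Geodesic spheres}
Assume (H). Fix $x\in M$ and a lift $\tilde x$ to the universal cover $\widetilde M_e$. Then $\exp_{\tilde x}$ is a diffeomorphism from its domain onto $\widetilde M_e$. The constants below do not depend on $x$. For $\omega\in S_xM$, let $\gamma_\omega$ be its geodesic and $\tau(\omega)\in[0,\infty]$ its exit time from $M$. Let $A(t)$ be the normal Jacobi matrix along $\gamma_\omega$ with $A(0)=0$ and $A'(0)=\mathrm{Id}$.

\begin{lemma}\label{l:exp}
There are $C,a>0$ such that, as long as $\gamma_\omega$ stays in $M_e$,
\[
\|A(r)A(t)^{-1}\|+\|A'(r)A(t)^{-1}\|\leq Ce^{-a(t-r)},\qquad 0\leq r\leq t,\quad t\geq1.
\]
\end{lemma}

\begin{proof}
Over the compact set of forward trapped vectors, the vertical bundle is transverse to the weak stable bundle \cite[Section 2.3]{G}. Hence, along every long enough segment, the flow carries the vertical space into an unstable cone near $K$ within a uniform time. The segment then stays near $K$ until a bounded time before its end. So $|(Av,A'v)|$ grows at a uniform exponential rate. Finally, $A'A^{-1}$ solves the Riccati equation and is finite on a slightly longer segment. By comparison it is bounded for $t\geq1$.
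\end{proof}

For $z=\exp_{\tilde x}(t\omega)$ write $\omega(z)=\omega$ and $J(z)=\det A(t)$, so that $dz=J\,dt\,d\omega$. The sphere $S_t$ of centre $\tilde x$ and radius $t\geq 1$ has bounded second fundamental form $A'A^{-1}$. In normal coordinates at any of its points, it is therefore a graph of fixed size over its tangent plane. After a fixed rescaling, this parametrizes a set of directions as $\omega(y)$, $y\in[-1,1]^{d-1}$. We call this a \emph{chart of $S_t$}.

\begin{lemma}\label{l:spheres}
In a chart of $S_t$, the maps $y\mapsto\varphi_r(x,\omega(y))$ are bounded in each $C^j$, uniformly in $0\leq r\leq t$ and $t\geq1$. Moreover $|\nabla\omega(z)|\leq Ce^{-at}$ and $|\nabla\log J(z)|\leq C$ for $z\in S_t$.
\end{lemma}

\begin{proof}
Let $Y_\alpha(r)$, $|\alpha|\geq1$, be the iterated covariant $y$-derivatives of $\gamma_{\omega(y)}(r)$. For $|\alpha|=1$, Lemma \ref{l:exp} gives $|Y_\alpha|+|Y_\alpha'|\leq Ce^{-a(t-r)}$. At $r=0$ this is the bound on $\nabla\omega$.

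Suppose that the fields of order less than $|\alpha|$ are bounded, with their $r$-derivatives. Differentiating the Gauss lemma bounds the tangential part of $Y_\alpha$. Its normal part solves the Jacobi equation with a bounded source. It vanishes at $r=0$, and is bounded at $r=t$ by the definition of the chart. For $r\leq r'$, the Dirichlet Green function of the Jacobi equation on $[0,t]$ is
\[
\int_{r'}^t\big(A(r)A(u)^{-1}\big)\big(A(r')A(u)^{-1}\big)^{\!\top}du=O(e^{-a(r'-r)}).
\]
Thus $Y_\alpha$ is bounded, and so is $Y_\alpha'$ by the equation. This proves the first claim.

The radial derivative of $\log J$ is the mean curvature of $S_r$. For $r\geq1$ it is bounded and, by the first claim, has bounded gradient along $S_r$. Hence $|\pl_y\log J|\leq C+C\int_1^te^{-a(t-r)}dr\leq C$.
\end{proof}

\subsection{Pairs of geodesics with a small angle}
Still assuming (H), fix $n\in S_xM$ and let $R$ be the reflection in $n^\perp$. For small $\eps>0$ set
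\[
L=\log(1/\eps),\qquad \mc B_\eps=\{\omega\in S_xM:|\omega\cdot n|\leq\eps\}.
\]
The band $\mc B_\eps$ has measure comparable to $\eps$. The next two lemmas are uniform in $(x,n)$.

\begin{lemma}\label{l:escape}
The set of $\omega\in\mc B_\eps$ with $\tau(\omega)\geq 2L/a$ has measure $O(\eps/L)$.
\end{lemma}

\begin{proof}
Let $\Omega=\{z\in\widetilde M:\omega(z)\in\mc B_\eps,\ d(\tilde x,z)\geq L/a\}$. There is a fixed radius such that the ball of that radius about any $z\in\widetilde M$ contains a volume at least $c$ of the collar $\widetilde M_e\setminus\widetilde M$. If $z\in\Omega$, then on this ball $J$ is comparable to $J(z)$ and $\omega\in\mc B_{C\eps}$, by Lemma \ref{l:spheres}. Fubini's theorem gives
\[
\int_{\mc B_\eps}(\tau-L/a)_+\,d\omega=\int_\Omega\frac{dz}{J}\leq C\int_{(\widetilde M_e\setminus\widetilde M)\cap\{\omega\in\mc B_{C\eps}\}}\frac{dz}{J}\leq C\eps.
\]
The last step holds because each ray spends a bounded time in the collar.
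\end{proof}

\begin{lemma}\label{l:remeet}
There is $b\in(0,1)$ such that the following set has measure $o(\eps)$: the set of $\omega\in\mc B_\eps$, $\omega\neq R\omega$, for which $\gamma_\omega(t)=\gamma_{R\omega}(t)\in M$ at some time $0<t\leq2L/a$, with an angle at most $\eps^b$ between the velocities.
\end{lemma}

\begin{proof}
Fix $\kappa_0$ such that $\|\varphi_t\|_{C^j}\leq C_je^{j\kappa_0|t|}$ on $SM_e$ for all $j\geq1$.

\emph{Step 1: choice of scales.} The lifts of the two geodesics from $\tilde x$ never meet again. Their distance is $O(\eps e^{\kappa_0t})$ as long as this quantity is small. Distinct lifts of a point are uniformly separated, so a meeting requires $t\geq c_1L+1$, for some $c_1>0$. Set
\[
\kappa=\min(ac_1,1/2),\qquad r=\eps^{1-\kappa},\qquad b=1-\kappa/2.
\]
Fix an integer $k\in[c_1L,2L/a]$, and let $E$ be the part of our set for which the meeting occurs at a time in $[k,k+1]$. It suffices to prove that $|E|\leq C\eps^{1+c}$.

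Cover $S_k\cap\widetilde M$ by charts with bounded overlap, and fix one of them. By Lemma \ref{l:spheres}, $d\omega$ is uniformly comparable to a constant multiple of $dy$, and $y\mapsto\omega(y)$ has Lipschitz constant at most $C\eps^\kappa$. In local coordinates on $SM_e$, set
\[
\Psi(y)=\varphi_k(x,R\omega(y))-\varphi_k(x,\omega(y))
\]
wherever the first point is defined and lies in the coordinate patch of the second. On $E$ we have $|\Psi|\leq C\eps^b\ll r$.

\emph{Step 2: $|d\Psi|\geq c$ almost everywhere on $E$.} At a meeting, the velocities $v_1,v_2$ are distinct. Apply the implicit function theorem to one coordinate of $\gamma_\omega(t)-\gamma_{R\omega}(t)$. It shows that $E$ is a countable union of sets on each of which the meeting time is the restriction of a smooth function $t(\omega)$. The smooth map $\omega\mapsto\gamma_\omega(t(\omega))-\gamma_{R\omega}(t(\omega))$ vanishes on such a set. Its differential therefore vanishes at almost every point of that set.

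Fix such a point. A variation of $\omega$ produces Jacobi fields along the two geodesics, and their values at the meeting time satisfy
\[
Y_1\perp v_1,\qquad Y_2\perp v_2,\qquad Y_1-Y_2\in\R(v_1-v_2).
\]
These conditions force $Y_2$ to be the image of $Y_1$ under the reflection exchanging $v_1$ and $v_2$. Since there are no conjugate points, we may choose the variation so that $Y_1$ is a unit vector in the plane of $v_1,v_2$. Then $|Y_2|=1$ and $|Y_1-Y_2|\geq1$. By Lemma \ref{l:exp}, $Y_1'$, $Y_2'$ and the variation of $y$ are bounded. Now flow back to time $k$. The two base points in $SM$ are $O(\eps^b)$ apart and the time elapsed is at most $1$, so $|d\Psi|\geq c$.

It thus suffices to estimate $E_i=E\cap\{|\pl_{y_i}\Psi|\geq c\}$ for each $i$.

\emph{Step 3: polynomial approximation.} Cut each line of the cube parallel to the $i$-th axis into intervals of length between $r/2$ and $r$. In one such interval, let $I$ be a connected component of $\{|\Psi|<r\}$ that contains a point $y^0\in E_i$. We claim that for each $N$ there is $N'$ such that, for small $\eps$,
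\begin{equation}\label{e:poly}
\sup_I|\Psi-P|\leq\eps^N\quad\text{for some vector polynomial $P$ of degree at most $N'$.}
\end{equation}
By Lemma \ref{l:spheres}, both $\varphi_k(x,\omega(y))$ and $R\omega(y)$ differ on $I$ by $O(r^j)$ from their Taylor polynomials of degree $j$.

It remains to treat $\varphi_k(x,R\omega(y))$. On $I$ this point stays within $Cr$ of its value at $y^0$. Since $I$ is connected, the same holds in the universal cover. By Lemma \ref{l:exp}, the whole orbit $\varphi_t(x,R\omega(y))$, $0\leq t\leq k$, stays within $Cr$ of the orbit for $y^0$. Cut $[0,k]$ into $j_0$ blocks, each of length $t'$ with $e^{\kappa_0t'}\leq r^{-1/2}$. Since $k\leq2L/a$, we can take $j_0$ independent of $\eps$ and $j$. On a ball of radius $O(r)$ about the reference orbit, the flow over one block is $O(r^{-1/2})$-Lipschitz, and differs by $O(r^{j/2})$ from its Taylor polynomial of degree $j$. Composing these polynomials gives degree at most $j^{j_0+1}$ and error $O(r^{(j-j_0)/2})$. Taking $j$ large proves \eqref{e:poly}.

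\emph{Step 4: conclusion.} For a fixed large $N$ we have $\sup_I|P|\geq cr$. This is clear if $|\Psi|$ reaches $r$ at an end of $I$. Otherwise $I$ is the whole interval, so $|I|\geq r/2$. Since $|\pl_{y_i}\Psi(y^0)|\geq c$ and $|\pl_{y_i}^2\Psi|\leq\eps^{-C}$, a difference quotient of $\Psi$ with step $\eps^{C+1}$ has size at least $c/2$. By \eqref{e:poly}, $\sup_I|P'|\geq c/4$, and Markov's inequality for polynomials gives $\sup_I|P|\geq cr$.

Remez's inequality states that a real polynomial $P_0$ of degree at most $N'$ satisfies
\[
|I\cap\{|P_0|\leq u\}|\leq4|I|\,\big(u/\sup\nolimits_I|P_0|\big)^{1/N'}.
\]
Applied to a component of $P$, it gives $|E_i\cap I|\leq C\eps^{\kappa/(2N')}|I|$. The intervals $I$ are disjoint, and $\omega(I)\subset\mc B_{C\eps}$ because $\eps^\kappa r=\eps$. Sum over $I$, integrate over the lines and sum over the charts. We obtain $|E|\leq C\eps^{\kappa/(2N')}|\mc B_{C\eps}|$, as required.
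\end{proof}

\subsection{Collisions}
The following definitions use only the convexity of $\pl M$. A \emph{collision} is a triple $(x,\xi,\eta)$ with $x\in M$, $\xi\neq\eta$ in $T_x^*M$ and $1/2\leq|\xi|=|\eta|\leq2$. Its \emph{transfer} is $(x,\eta-\xi)$. If, for some $t\neq0$, the points $\varphi_t(x,\xi)$ and $\varphi_t(x,\eta)$ lie over the same point of $M$, they form a \emph{recollision}. A collision is \emph{$D$-visible} if both geodesics leave $M$ in both directions within length less than $D$, and neither is tangent to $\pl M$.

For a set $G$ of collisions, and with $\delta_0$ the Dirac mass, put
\[
\mathfrak m_G(x,\zeta)=\int\mathbf 1_G(x,\xi,\xi+\zeta)\,\delta_0\big(p(x,\xi+\zeta)-p(x,\xi)\big)\,d\xi.
\]
The measure here is the area on the hyperplane $\{\xi\cdot\zeta=-|\zeta|^2/2\}$, divided by $|\xi|^{m-2}|\zeta|$. Its mass on $\{1/4\leq|\xi|\leq4\}$ is thus at most $C/|\zeta|$.

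\begin{prop}\label{p:G}
Assume \textup{(H)}. There is $c>0$ such that for all small $\eps$ there is a compact set $G$ of $(2L/a)$-visible collisions with the following properties. Every recollision of an element of $G$ has a transfer of norm greater than $\eps^b/2$, and
\[
\mathfrak m_G(x,\zeta)\geq c/\eps\qquad\text{for }x\in M,\quad \eps\leq|\zeta|\leq2\eps.
\]
\end{prop}

\begin{proof}
Let $\mc G$ be the set of all $(2L/a)$-visible collisions with the stated property of recollisions. It is relatively open, since the times of recollision are bounded and bounded away from $0$.

Fix $(x,\zeta)$ and let $n=\zeta/|\zeta|$. The collisions with transfer $(x,\zeta)$ and $1<|\xi|<2$ are parametrized by $\omega=\xi/|\xi|$, subject to $|\zeta|/4<-\omega\cdot n<|\zeta|/2$. They satisfy $\eta/|\eta|=R\omega$. These directions form a subset of $\mc B_\eps$ of measure at least $c\eps$, on which the measure defining $\mathfrak m_G$ is comparable to $\eps^{-2}d\omega$. Apply Lemma \ref{l:escape} to $\pm\omega$ and $\pm R\omega$, and Lemma \ref{l:remeet} to $\pm\omega$. Tangency to $\pl M$ occurs only for $x\in\pl M$ and a null set of $\omega$. Hence $\mathfrak m_{\mc G}(x,\zeta)\geq c/\eps$.

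Write $\mathbf 1_{\mc G}$ as an increasing limit of continuous functions with compact support in $\mc G$. Their fibre integrals are continuous in $(x,\zeta)$. By compactness, one of these integrals exceeds $c/(2\eps)$ on the whole range considered. We take for $G$ the support of the corresponding function.
\end{proof}

\section{Hilbert--Schmidt estimates}\label{s:HS}

In this section we only assume that $\pl M$ is strictly convex. Functions on $M$ are extended by zero to $X$. Let $U(t)=e^{-it\sqrt\Delta}$ if $m=1$, and $U(t)=e^{-ith\Delta/2}$ if $m=2$. Away from the zero section, this is the semiclassical propagator with symbol $p$. For $f\in L^2(M)$ and real $\theta\in C_c^\infty(\R)$, set
\[
\mc T_\theta f=\int\theta(t)\,U(-t)fU(t)\,dt,
\]
where $f$ acts by multiplication.

We identify operators with their kernels, so that the Hilbert--Schmidt norm is the norm of $L^2(X\times X)$. The symbol of a semiclassical pseudodifferential operator $\mc C$ on $X\times X$ is written $\mathbf c(z',z)$, with $z',z\in T^*X$. The sign convention is that $\mathbf c=b'\otimes b$ corresponds to $\mc T\mapsto\mathrm{Op}_h(b')\,\mc T\,\mathrm{Op}_h(b)$. We always take $\mc C=\mathrm{Op}_h(\mathbf c)$, with $\mathbf c$ compactly supported in the set where $z\neq z'$ and both covectors have norm in $(1/4,4)$.

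\subsection{A trace formula}

\begin{lemma}\label{l:trace}
There is $r_0\in(0,1)$, depending only on $(M,g)$, with the following property. If $\theta$ is supported in an interval of length $r_0$, then
\[
(2\pi h)^{d-1}\|\mc C\,\mc T_\theta f\|_{\HS}^2=\langle Qf,f\rangle,\qquad f\in L^2(M),
\]
where $Q$ is a compactly microlocalized pseudodifferential operator. Near $M$, its principal symbol at $(x,\zeta)$ is
\begin{equation}\label{e:symbol}
\iint\theta(t)^2\big|\mathbf c\big(\varphi_{-t}(x,\xi+\zeta),\varphi_{-t}(x,\xi)\big)\big|^2\,\delta_0\big(p(x,\xi+\zeta)-p(x,\xi)\big)\,d\xi\,dt.
\end{equation}
Its microsupport contains only points $(x,\zeta)$ for which there are $t\in\supp\theta$ and $\xi$ with $|\xi+\zeta|=|\xi|$ such that the argument of $\mathbf c$ lies in $\supp\mathbf c$.
\end{lemma}

\begin{proof}
Let $\mc U(t)\mc T=U(t)\mc TU(-t)$, and let $F$ be the kernel of multiplication by $f$. Then
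\[
\|\mc C\,\mc T_\theta f\|_{\HS}^2=\iint\theta(t)\theta(t+s)\langle\mc U(s)\mc C_tF,F\rangle\,ds\,dt,\qquad \mc C_t=\mc U(t)\mc C^*\mc C\,\mc U(-t).
\]
By Egorov's theorem, $\mc C_t$ is pseudodifferential with principal symbol $|\mathbf c|^2\circ(\varphi_{-t}\times\varphi_{-t})$. We need the kernel of $\mc U(s)\mc C_t$ only for $|s|\leq r_0$, at points $((x,x),(y,y))$ with $x,y$ near $M$. It is negligible unless $d(x,y)\leq Cr_0$.

We can therefore use the short time parametrix, in coordinates in which the volume form is $dx$. Let $\psi$ solve $\pl_s\psi+p(x,\pl_x\psi)=0$ with $\psi(0,x,\xi)=x\cdot\xi$. The kernel is $(2\pi h)^{-2d}$ times an oscillatory integral in $(\xi,\zeta)$ with phase
\[
\psi(s,x,\xi+\zeta)-\psi(s,x,\xi)-y\cdot\zeta=(x-y)\cdot\zeta-s\Theta(s,x,\xi,\zeta).
\]
At $s=0$ its leading amplitude is the symbol of $\mc C_t$. The amplitude vanishes near $\zeta=0$, since $\supp\mathbf c$ avoids the flow-invariant set $\{z=z'\}$.

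We have $\Theta|_{s=0}=p(x,\xi+\zeta)-p(x,\xi)$, and $\pl_s\Theta,\ \pl_s\pl_\xi\Theta=O(|\zeta|)$. The explicit form of $p$ gives $|\Theta|+|\pl_\xi\Theta|\geq c|\zeta|$ at $s=0$. So for small $r_0$, independent of $\mathbf c$ and $X$, the critical set of $s\Theta$ in $(s,\xi)$ is $\{s=\Theta=0\}$. Near this set, $\Theta$ can be used as one of the $\xi$-coordinates. Stationary phase in $(s,\Theta)$ gives a factor $2\pi h$ and leaves the phase $(x-y)\cdot\zeta$. The resulting amplitude has leading term \eqref{e:symbol}, and all its terms have the stated support.
\end{proof}

\subsection{Preliminary estimates}
Let $\|q_j\|_{L^\infty}\leq N_0$. From now on we write
\[
f=\mathbf 1_M(q_1-q_2),\qquad\delta=\|\Lambda_{q_1}-\Lambda_{q_2}\|_T,
\]
for the equation under consideration. We will apply the DN maps only to data that are smooth in $t$, flat at $t=0$, and take values in $H^{3/2}(\pl M)$. On such data they are defined for all bounded potentials.

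Let $\mc O_\ell\subset T^*X$ be the open set of covectors with norm in $(1/4,4)$ whose orbit lies outside $M$ for $\ell\leq|t|\leq\ell+1$, and is not tangent to $\pl M$ for $|t|\leq\ell$. Fix $\theta\in C_c^\infty((-\ell-1,\ell+1);[0,1])$ equal to $1$ on $[-\ell,\ell]$. If $m=1$ we assume that $T\geq2\ell+1$. If $m=2$, then $T>0$ is arbitrary.

\begin{lemma}\label{l:data}
If $B$ is a pseudodifferential operator compactly microlocalized in $\mc O_\ell$, then for small $h$
\[
\|B^*(\mc T_\theta f)B\|_{\HS}\leq Ch^{-d/2}\big(h^{-m}\delta+h\|f\|\big).
\]
The constant depends on the potentials only through $N_0$.
\end{lemma}

\begin{proof}
Replacing $B$ by $B\mathbf 1_{[0,25]}(h^2\Delta)$, we may assume that it has rank $O(h^{-d})$. For $m=2$ we use the rescaled time $t$, the original time being $h(t+\ell)/2$. The equation then reads $ih\pl_tu=\frac{h^2}{2}(\Delta-q)u$.

Choose $\rho\in C^\infty(X)$ that vanishes near $M$ and equals $1$ near the projection of $\varphi_{\pm\ell}(\mathrm{WF}_hB)$. For $\|w\|\leq1$ put $u^0=U(t)Bw$. Let $u=E_1(t)w$ solve the equation on $X$ with potential $q_1$, its Cauchy data at $t=-\ell$ being those of $\rho u^0$. Define $E_2(t)$ in the same way, with potential $\bar q_2$ and data at $t=\ell$. The three estimates below hold for both operators, for $|t|\leq\ell+1$.

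\emph{(a) For each $k$, $(h\pl_t)^k(u-u^0)=O(h)$ in $L^2(X)$.} The Cauchy data of $u$ are smooth and vanish near $\supp q_1$. Hence $u$ is smooth in $t$, and $(h\pl_t)^k(u-u^0)$ has Cauchy data $O(h^\infty)$. It solves the equation with a source proportional to $q_1(h\pl_t)^ku^0$. For $m=2$, Duhamel's formula gives the claim. For $m=1$, the primitive in $t$ of the source is $O(h)$ in $L^2$, and we apply the energy estimate to the primitive of the solution.

\emph{(b) $\|u(t)\|_{L^\infty}\leq Ch^{-d/2}$.} The equation expresses $(1+h^2\Delta)u$ through $u$, $h^2q_1u$ and $(h\pl_t)^ku$, $k\leq2$. The operator $(1+h^2\Delta)^{-1}$ maps $L^{p_1}$ to $L^{p_2}$ with norm $O(h^{-d(1/p_1-1/p_2)})$ when $0\leq1/p_1-1/p_2\leq1/d$. Starting from (a), apply this finitely many times to all the functions $(h\pl_t)^ku$.

\emph{(c) The traces of $u$, $h\pl_tu$ and $h\nabla u$ are $O(1)$ in $L^2((-\ell-1,\ell+1)\times\pl M)$.} For $u^0$ this is the usual trace estimate at a hypersurface transverse to the bicharacteristics. By (a) and the equation, $u-u^0$ and $h\pl_t(u-u^0)$ are $O(h)$ in the semiclassical space $H^2_h$. Their contribution to the traces is thus $O(h^{1/2})$.

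Let $v=E_2(t)w'$ with $\|w'\|\leq1$. In $M$, the Cauchy data of $u$ vanish at $t=-\ell$ and those of $v$ vanish at $t=\ell$. As in \cite{BD1,BD2,AG}, Green's formula gives
\begin{equation}\label{e:green}
\Big|\int_{-\ell}^\ell\!\int_Mfu\bar v\Big|=\Big|\int_{-\ell}^\ell\!\int_{\pl M}(\Lambda_{q_1}-\Lambda_{q_2})(\theta u|_{\pl M})\,\bar v\Big|\leq Ch^{-m}\delta.
\end{equation}
Here we used (c), and the fact that a derivative in the original time costs $h^{-m}$. Thus $\int_{-\ell}^\ell E_2^*fE_1\,dt$ has operator norm $O(h^{-m}\delta)$. Since its rank is $O(h^{-d})$, its Hilbert--Schmidt norm is $O(h^{-m-d/2}\delta)$.

Next, write
\[
E_2^*fE_1-(UB)^*fUB=(E_2-UB)^*fE_1+(UB)^*f(E_1-UB).
\]
By (b), $\|fE_1\|_{\HS}\leq\|f\|\,\|E_1\|_{L^2\to L^\infty}\leq Ch^{-d/2}\|f\|$, and the same holds for $\bar fUB$. By (a), the right side is then $O(h^{1-d/2}\|f\|)$ in Hilbert--Schmidt norm. Finally, the times $\ell\leq|t|\leq\ell+1$ contribute $O(h^\infty)\|f\|$, because $U(t)B$ is then microlocalized outside $M$.
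\end{proof}

\subsection{Comparing collisions and recollisions}

\begin{prop}\label{p:main}
There are $c_0,C_0>0$ depending only on $(M,g)$ with the following property. Let $G$ be a compact set of $D$-visible collisions, $D\geq1$, and let $\ell=2D+1$. Let $\mc V\subset T^*X\setminus0$ be an open set containing the transfers of all recollisions of elements of $G$. Then for small $h$
\begin{equation}\label{e:main}
\langle Q_0f,f\rangle\leq\langle Q_1f,f\rangle+C\big(h^{-1-2m}\delta^2+h\|f\|^2\big).
\end{equation}
Here $Q_0,Q_1$ are compactly microlocalized pseudodifferential operators with non-negative principal symbols $\sigma_0,\sigma_1$, and
\[
\sigma_0\geq c_0\mathfrak m_G\ \text{ over }M,\qquad \sigma_1\leq C_0D^2/|\zeta|,\qquad \mathrm{WF}_h(Q_1)\subset\mc V.
\]
\end{prop}

\begin{proof}
Write $\theta=\sum_k\theta_k$, with $N=O(D)$ non-negative terms, each supported in an interval of length $r_0$. Take $\theta_0=1$ on $[-r_0/4,r_0/4]$, so that the other terms vanish there. Choose $0\leq\mathbf c\leq1$ equal to $1$ on
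\[
\{(\varphi_t(x,\eta),\varphi_t(x,\xi)):(x,\xi,\eta)\in G,\ |t|\leq r_0/8\},
\]
and supported in a small neighbourhood of this set inside $\mc O_\ell\times\mc O_\ell$. Then
\[
\|\mc C\,\mc T_{\theta_0}f\|_{\HS}^2\leq2\|\mc C\,\mc T_\theta f\|_{\HS}^2+2N\sum_{k\neq0}\|\mc C\,\mc T_{\theta_k}f\|_{\HS}^2.
\]
Multiply by $(2\pi h)^{d-1}$. To the first term on the right apply Lemma \ref{l:data}, with $B$ microlocally equal to the identity on both projections of $\supp\mathbf c$. This gives the last term of \eqref{e:main}.

Lemma \ref{l:trace} defines $Q_0$ from the left side and $Q_1$ from the sum. Since $f$ is supported in $M$, we may cut these operators off to an arbitrarily small neighbourhood of $M$. By \eqref{e:symbol}, $\sigma_0\geq(r_0/4)\mathfrak m_G$ over $M$, and $\sigma_1\leq CN\ell/|\zeta|$.

A point of $\mathrm{WF}_h(Q_1)$ comes from a pair in $\supp\mathbf c$ whose orbits meet near $M$, with equal speeds, at a time $r_0/4\leq|t|\leq\ell+1$. As the neighbourhoods shrink, such points can accumulate only at transfers of recollisions of elements of $G$. So $\mathrm{WF}_h(Q_1)\subset\mc V$ for small enough neighbourhoods.
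\end{proof}

\section{Stable determination of the potential with trapping}

In this section we assume (H) and prove Theorems \ref{t:S} and \ref{t:W}.

\subsection{Low frequencies}
Let $I_0$ be the X-ray transform on $M_e$. We use the following results of Guillarmou \cite[Propositions 2.4 and 5.7]{G}; see also \cite[Sections 2 and 3]{AG}. The volume of the set of unit vectors with exit time larger than $t$ decays exponentially in $t$. The operator $\Pi_0=I_0^*I_0$ is an elliptic pseudodifferential operator in $M_e^\circ$, and it is injective on $C_c^\infty(M_e^\circ)$.

It follows that $I_0$ is injective on $L^2(M)$. Indeed, let $F\in L^2(M)$ satisfy $I_0F=0$. Santal\'o's formula gives $\langle F,\Pi_0\phi\rangle=0$ for all test functions $\phi$; the integrals converge absolutely because the exit time is in $L^2$. So $\Pi_0F=0$, hence $F$ is smooth on $M_e^\circ$, and $F=0$.

\begin{lemma}\label{l:low}
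Let $\phi\in L^2(M)$ and $\alpha>0$. If $m=2$, or if $m=1$ and $T$ is large enough, then
\[
|\langle f,\phi\rangle|\leq C\delta+\alpha\|f\|.
\]
\end{lemma}

\begin{proof}
Let $\mathbf a$ be a real symbol, compactly supported in the set of covectors over $M^\circ$ with norm in $(1/2,2)$ whose geodesic has finite length. For $x\in M$ put
\[
w_{\mathbf a}(x)=\iint\mathbf a(\varphi_{-t}(x,\xi))\,dt\,d\xi,
\]
where the orbit is followed inside $M$. A function in $L^2(M)$ orthogonal to all $w_{\mathbf a}$ has zero integral along almost every geodesic, and so vanishes. Thus the $w_{\mathbf a}$ span a dense subspace, and it suffices to treat $\phi=w_{\mathbf a}$.

Choose $\ell$ with $\supp\mathbf a\subset\mc O_\ell$. By cyclicity of the trace and Egorov's theorem,
\[
(2\pi h)^d\operatorname{Tr}\big((\mc T_\theta f)\mathrm{Op}_h(\mathbf a)\big)=\langle f,w_{\mathbf a}\rangle+O(h)\|f\|.
\]
Up to $O(h^\infty)\|f\|$ we may replace $\mc T_\theta f$ by $B^*(\mc T_\theta f)B$, with $B$ microlocally the identity on $\supp\mathbf a$. Since $\|\mathrm{Op}_h(\mathbf a)\|_{\HS}=O(h^{-d/2})$, Lemma \ref{l:data} gives $|\langle f,w_{\mathbf a}\rangle|\leq C(h^{-m}\delta+h\|f\|)$. It remains to fix $h$ small.
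\end{proof}

\subsection{Proof of the stability estimates}

\begin{proof}[Proof of Theorems \ref{t:S} and \ref{t:W}]
Let $\mc E$ be an extension operator, bounded from $H^s(M)$ to $H^s_{\rm comp}(M_e^\circ)$ for all $s\geq0$. Write $\mathsf P_I=\mathbf 1_I(\sqrt\Delta)$ on $X$. Splitting $\|f\|^2=\langle f,\mc Ef\rangle$ at frequency $\mu\geq1$ gives
\begin{equation}\label{e:tail}
\|f\|\leq C_1\|\mathsf P_{[0,\mu]}f\|+C\mu^{-s}\|f\|_{H^s(M)}.
\end{equation}
Here $C_1=\|\mc E\|_{L^2\to L^2}$ depends neither on $X$ nor on $s$. No condition on $f|_{\pl M}$ is needed.

Apply Proposition \ref{p:main} to the set $G$ of Proposition \ref{p:G}, with $\mc V=\{\eps^b/2<|\zeta|<5\}$. Fix a non-zero $\chi\in C_c^\infty((1,2);[0,1])$. Choose $\chi_1\in C_c^\infty((\eps^b/4,6))$ with $0\leq\chi_1(r)\leq1/r$, and with equality on the right for $\eps^b/2\leq r\leq5$. The sharp G\aa rding inequality, applied near $M$ to both sides of \eqref{e:main}, gives for small $h$
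\[
\frac c\eps\big\|\chi(h\sqrt\Delta/\eps)f\big\|^2\leq CL^2\big\langle\chi_1(h\sqrt\Delta)f,f\big\rangle+C_\eps\big(h^{-1-2m}\delta^2+h\|f\|^2\big).
\]
The constants $c,C$ do not depend on $\eps$. Integrate over $\eps/\mu\leq h\leq h_0$ with respect to $dh/h$, and set $\mu_0=2\eps/h_0$. Since $\int\chi_1\,dr/r\leq4\eps^{-b}$, the spectral theorem gives, for $\mu\geq\mu_0$,
\[
\|\mathsf P_{[\mu_0,\mu]}f\|^2\leq\big(C\eps^{1-b}L^2+C_\eps h_0\big)\|f\|^2+C_\eps\mu^{1+2m}\delta^2.
\]
We fix $\eps$, and then $h_0$, so that the coefficient of $\|f\|^2$ is at most $(4C_1)^{-2}$. This fixes $X$ and $\mu_0$.

Now apply Lemma \ref{l:low} to the restrictions to $M$ of the finitely many eigenfunctions with frequency at most $\mu_0$. It gives $\|\mathsf P_{[0,\mu_0]}f\|\leq C\delta+\|f\|/(4C_1)$. For $m=1$ we have imposed finitely many lower bounds on $T$, depending only on $(M,g,N_0)$, and these define $T_0$. Inserting both estimates in \eqref{e:tail}, we obtain
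\[
\|f\|\leq C\mu^{m+\frac12}\delta+C\mu^{-s}\|f\|_{H^s(M)},\qquad\mu\geq1.
\]
If $\delta=0$, then $f=0$. If $\delta\geq\|f\|_{H^s(M)}$, the theorems are trivial. Otherwise we take $\mu^{s+m+1/2}=\|f\|_{H^s(M)}/\delta$, which gives the exponent $\beta=2s/(2s+2m+1)$.
\end{proof}

\section{Optimality of the exponent for the wave equation}

\begin{proof}[Proof of Theorem \ref{t:opt}]
Take a small coordinate cube $\Omega\Subset M^\circ$, with volume form $\varrho\,dx$. Pack it with about $\lambda^d$ disjoint cubes $\Omega_j$ of side $1/\lambda$ and centre $x_j$. Fix a real non-zero $\chi\in C_c^\infty((-1/2,1/2)^d)$. For signs $e_j=\pm1$ to be chosen, set
\[
Z=\lambda^{-s-1}\sum_je_j\chi(\lambda(x-x_j)),\qquad q=q_\lambda=\varrho^{-1}\pl_1Z.
\]
The first two bounds of the theorem are immediate.

Let $u_q$ and $u$ be the forward solutions with potentials $q$ and $0$, and the same boundary data of $H^1$ norm $1$. Let $v$ be the backward solution with potential $0$ and boundary data of $L^2$ norm $1$. By \cite{LLT}, the Cauchy data of $u_q,u$ are bounded in $H^1\times L^2$, and those of $v$ in $L^2\times H^{-1}$. By Green's formula, we must estimate $\iint qu_q\bar v$.

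Integration by parts gives $\|qu_q\|_{H^{-1}}\leq C\lambda^{-s-1}$, hence $\|u_q-u\|\leq C\lambda^{-s-1}$. Replacing $u_q$ by $u$ therefore costs $O(\lambda^{-2s-1})$. This is $O(\lambda^{-s-3/2})$, since $s\geq1/2$.

On $\Omega$, the product $u\bar v$ vanishes for $t$ near $0$ and near $T$. Use a partition of unity in $t$ made of translates of one function $\theta$, supported in a short interval $I$. By finite speed of propagation, on $I\times\Omega$ we may replace $u,v$ by free waves on a closed manifold containing $M$, with Cauchy data $w\in H^1\times L^2$ and $w'\in L^2\times H^{-1}$. It suffices to choose the signs so that
\begin{equation}\label{e:form}
\Big|\iint\theta qu\bar v\Big|\leq C\lambda^{-s-\frac32}\sqrt{\log\lambda}\,\|w\|\|w'\|,
\end{equation}
where $w,w'$ are measured in these spaces. The part of $w$ with frequency above $\lambda^2$ contributes $O(\lambda^{-s-2})$. So we may restrict $w$ to a space of dimension $O(\lambda^{2d})$.

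Write $v=\pl_tV$, where $V$ is the sum of a finite energy wave and a quadratic polynomial in $t$. Integrating by parts in $x_1$ and in $t$ gives
\[
\iint\theta qu\bar v=-\iint Z\big(\theta\,\pl_1u\,\pl_t\bar V-\pl_t(\theta u)\,\pl_1\bar V\big)\,dx\,dt=\lambda^{-s-1}\sum_je_j\langle T_jw,w'\rangle,
\]
with operators $T_j$ satisfying $|\langle T_jw,w'\rangle|\leq C\|u\|_{H^1(I\times\Omega_j)}\|V\|_{H^1(I\times\Omega_j)}$. We have
\[
\sum_j\|u\|^2_{H^1(I\times\Omega_j)}\leq C\|w\|^2,\qquad\sup_j\|u\|^2_{H^1(I\times\Omega_j)}\leq C\lambda^{-1}\|w\|^2,
\]
and likewise for $V$ and $w'$. The first bound is the energy estimate. For the second, split the wave microlocally into finitely many pieces, on each of which some component $\dot x_k$ of the velocity does not vanish. Apply the transversal trace estimate on the hyperplanes $\{x_k=\text{const}\}$, and integrate over an interval of length $1/\lambda$.

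It follows that $\|\sum T_j^*T_j\|$ and $\|\sum T_jT_j^*\|$ are $O(\lambda^{-1})$. The $T_j$ act between spaces of dimension $N=O(\lambda^{3d})$. For independent random signs, the matrix Khintchine inequality \cite{Tr} states that
\[
\mathbb E\Big\|\sum e_jT_j\Big\|\leq C\sqrt{\log N}\,\max\Big(\Big\|\sum T_j^*T_j\Big\|,\Big\|\sum T_jT_j^*\Big\|\Big)^{1/2}.
\]
So some choice of signs gives \eqref{e:form}.

This choice does not depend on $T$, and the other constants grow at most like $e^{CT}$. To treat the weighted norm, split the boundary data by a partition of unity on time intervals of unit length. Translation invariance and Young's inequality then give the same bound, as soon as $\nu>C$.
\end{proof}

\section{Stable determination of the potential with conjugate points}

In this section $\pl M$ is strictly convex, $K=\emptyset$ and $m=1$. All geodesics of $M$ have length less than some $D\geq1$. We fix $\ell=2D+1$ and the corresponding $X$. The potentials in $\mc Q$ are now extended smoothly to $X$ by a continuous linear operator. We keep the notation $f=\mathbf 1_M(q_1-q_2)$.

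\subsection{Preliminary estimates}

\begin{lemma}\label{l:fredholm}
There is $\sigma$, depending only on $(M,g)$, such that for $T\geq2\ell+1$ and $q_1,q_2\in\mc Q$
\[
\|f\|_{H^{-\sigma}}\leq C\delta+C\|f\|_{H^{-\sigma-1/2}}.
\]
\end{lemma}

\begin{proof}
We repeat Section \ref{s:HS} with $U_2(-t)fU_1(t)$ in place of $U(-t)fU(t)$, where $U_j(t)=e^{-it\sqrt{\Delta+q_j}}$ at high frequencies. Lemma \ref{l:trace} holds uniformly on $\mc Q$, with the same principal symbol and the same bound on the microsupport.

In Lemma \ref{l:data}, $E_j-U_jB$ is now a smoothing operator of size $O(h^\infty)$. We also allow geodesics tangent to $\pl M$. The Sobolev trace theorem then replaces (c), at the cost of $h^{-1/2}$ for each of $u,v$ in \eqref{e:green}. So Proposition \ref{p:main} holds for every compact set of collisions, with the last term of \eqref{e:main} replaced by
\[
\mc R=Ch^{-5}\delta^2+C_Nh^N\|f\|_{H^{-N}}^2,\qquad N\text{ arbitrary}.
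\]

Consider a collision $(x,\xi,-\xi)$ with $|\xi|=1$, and let $\gamma$ be the geodesic of $\xi$. A recollision means that $\gamma(t)=\gamma(-t)$, and its transfer has norm $|\dot\gamma(t)+\dot\gamma(-t)|$. This is less than $2$, because there are no closed geodesics. By compactness there are $r_1<2$ and a compact neighbourhood $G$ of these collisions, all of whose recollisions have transfers of norm less than $r_1$. Moreover $\mathfrak m_G\geq c$ for $|\zeta|$ near $2$.

The sharp G\aa rding inequality now gives
\[
\|\chi_0(h\sqrt\Delta)f\|^2\leq C_2\|\chi_1(h\sqrt\Delta)f\|^2+Ch\|\chi_2(h\sqrt\Delta)f\|^2+\mc R.
\]
Here $\chi_i\in C_c^\infty((0,\infty))$, $\chi_0(2)\neq0$ and $\supp\chi_1\subset(0,2)$. The constant $C_2$ and the $\chi_i$ depend only on $(M,g)$. Choose $\sigma\geq3$ so large that
\[
\int r^{2\sigma-1}\chi_0(r)^2\,dr\geq2C_2\int r^{2\sigma-1}\chi_1(r)^2\,dr.
\]
Multiply the inequality by $h^{2\sigma-1}$ and integrate over $0<h<h_0$. By the spectral theorem, at large frequencies the term with $\chi_1$ is absorbed by the left side. The other terms, and the bounded frequencies, are controlled by $\delta^2+\|f\|^2_{H^{-\sigma-1/2}}$.
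\end{proof}

\subsection{The linearized problem}
Let $q\in C^\infty(X;\R)$ and $H=\Delta+q$. Fix $t_0>\operatorname{diam}X$ such that every geodesic of $X$ meets $X\setminus M_e$ in time less than $t_0$. For $F\in\mc S:=C_c^\infty((0,t_0)\times(X\setminus M))$, let $u^F$ be the forward solution of $(\pl_t^2+H)u=F$. Since the geometric control condition holds, every $\phi\in C^\infty(X)$ equals $u^F(t_0)$ for some $F\in\mc S$. This is the exact controllability theorem of \cite{BLR}, with the regularity of controls from \cite{DL,EZ}.

\begin{lemma}\label{l:linear}
Let $f_0$ be a distribution supported in $M$, and let $w^F$ be the forward solution of $(\pl_t^2+H)w=f_0u^F$. If $T>2t_0$ and $w^F=0$ on $(0,T)\times(X\setminus M)$ for all $F\in\mc S$, then $f_0=0$.
\end{lemma}

\begin{proof}
All pairings in this proof are bilinear. We first linearize the Blagoveshchenskii identity. For $F,F'\in\mc S$, the function
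\[
\Phi(t,t')=\langle w^F(t),u^{F'}(t')\rangle+\langle u^F(t),w^{F'}(t')\rangle
\]
satisfies $(\pl_t^2-\pl_{t'}^2)\Phi=\langle F(t),w^{F'}(t')\rangle-\langle w^F(t),F'(t')\rangle=0$ for $t,t'<T$. It vanishes for $t\leq0$. Hence $\Phi(t_0,t_0)=0$.

By exact controllability, the formula $\mc A(u^F(t_0))=w^F(t_0)$ therefore defines a linear map $\mc A:C^\infty(X)\to\mc D'(X)$ with
\[
\langle\mc A\phi,\phi'\rangle=-\langle\phi,\mc A\phi'\rangle.
\]
This identity shows that the bilinear form is separately continuous. So $\mc A$ has an antisymmetric Schwartz kernel, supported in $M\times M$. Replacing $F$ by $\pl_t^2F$ gives $H\mc A-\mc AH=f_0$.

We claim that the kernel is supported on the diagonal. Let $x_1\neq x_2$. There is $y\in X\setminus M$ with $d(y,x_1)\neq d(y,x_2)$. Otherwise the two distance functions would have the same value and gradient at some point, which forces $x_1=x_2$. By antisymmetry we may assume that $d(y,x_1)<r<d(y,x_2)$.

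Take $\phi$ supported near $x_2$, a small ball $\Omega$ about $y$, and $F$ supported in $(t_0-r,t_0)\times\Omega$. By finite speed of propagation, $\langle\phi,w^F(t_0)\rangle=0$, and so $\langle\mc A\phi,u^F(t_0)\rangle=0$. By duality, the solution of $(\pl_t^2+H)v=0$ with Cauchy data $(0,\mc A\phi)$ at $t_0$ vanishes on $(t_0-r,t_0)\times\Omega$. Being odd in $t-t_0$, it vanishes on $(t_0-r,t_0+r)\times\Omega$. By Tataru's unique continuation theorem \cite{Ta,KKL}, applied after mollifying in $t$, it vanishes where $d(y,x)+|t-t_0|<r$. Hence $\mc A\phi=0$ near $x_1$, which proves the claim.

Thus $\mc A$ is a differential operator of finite order, with distributional coefficients supported in $M$. Suppose that it is non-zero, of order $N$, with principal symbol $\mathbf a$. The terms of order $N+1$ in $[H,\mc A]=f_0$ give $\{|\xi|^2,\mathbf a\}=0$. So $\mathbf a$ is invariant under the geodesic flow and is supported over $M$. Every geodesic leaves $M$, so $\mathbf a=0$, a contradiction. Therefore $\mc A=0$ and $f_0=0$.
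\end{proof}

\subsection{Proof of the stability estimate}

\begin{proof}[Proof of Theorem \ref{t:NT}]
Take $T_0>\max(2\ell+1,2t_0,2\operatorname{diam}M)$. If the estimate fails, there are $q_1^k\neq q_2^k$ in $\mc Q$ with $\delta_k/\|f_k\|_{H^{-\sigma}}\to0$. After passing to a subsequence, $q_j^k\to q_j$ in $C^\infty$, and $f_k/\|f_k\|_{H^{-\sigma}}$ converges weakly in $H^{-\sigma}$ to some $f_0$ supported in $M$. By Lemma \ref{l:fredholm} and the compact embedding $H^{-\sigma}\subset H^{-\sigma-1/2}$, we have $f_0\neq0$.

Since $\delta_k\to0$, the limits $q_1,q_2$ have the same DN map. For $T>2\operatorname{diam}M$ this map determines a smooth real potential \cite{BK,KKL}, so $q_1=q_2=:q$.

Let $F\in\mc S$ and $F'\in C_c^\infty((0,T)\times(X\setminus M))$. Let $u_k$ be the forward solution with potential $q_1^k$ and source $F$. Let $v_k$ be the backward solution with potential $q_2^k$ and source $F'$. These converge in $C^\infty$ to $u^F$ and to some $v$. Green's formula in $M$ gives $|\iint f_ku_kv_k|\leq C\delta_k$. Dividing by $\|f_k\|_{H^{-\sigma}}$ and passing to the limit, we get
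\[
0=\int_0^T\langle f_0,u^Fv\rangle\,dt=\int_0^T\langle w^F,F'\rangle\,dt.
\]
Lemma \ref{l:linear} now gives $f_0=0$, a contradiction.

Finally, \eqref{e:tail} gives $\|f\|\leq C\mu^\sigma\delta+C_s\mu^{-s}$ on $\mc Q$, for all $s>0$ and $\mu\geq1$. This yields the exponent $s/(s+\sigma)$, which tends to $1$ as $s\to\infty$.
\end{proof}

\end{document}
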